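\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\VV}{\mathbb V}
\newcommand{\Pt}{\mathcal P_2}
\newcommand{\F}{\mathcal F}
\newcommand{\Law}{\mathcal L}
\newcommand{\K}{\mathcal K}
\newcommand{\ep}{\epsilon}
\newcommand{\dn}[1]{\frac{d#1}{d\nu}}
\newcommand{\jp}[1]{\langle #1\rangle}
\allowdisplaybreaks

\title{Degenerate Mean Field Type Control with Controlled Diffusion: Solvability and Failure of the Master Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider mean field type control problems with convex costs and linear, unbounded, possibly degenerate dynamics. Bensoussan, Huang, Tang and Yam solved the associated Bellman and master equations classically when the control does not enter the diffusion. We examine what remains true without this restriction. The Bellman equation is still uniquely solvable. The master equation is not solvable in general: we construct smooth convex costs, with bounded derivatives of every order at least two, for which the linear functional derivative of the value function is not $C^1$ in time. It does have a unique classical solution when the third derivatives of the costs decay like $1/|x|$ and their Hessians are uniformly continuous in time, and also in a class of problems with bounded optimal diffusion. The counterexample misses this decay rate only by a power of $\log|x|$. The main step towards solvability is a Lipschitz estimate for the optimal feedback which uses no ellipticity.\\

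\noindent{\bf MR Subject Classification } 35R15, 49N80, 93E20, 60H30.
\end{abstract}

\section{Introduction}

In a mean field type control problem, the dynamics and the cost depend on the law of the controlled state. Its value function solves a Bellman equation on the Wasserstein space, and differentiating that equation in the measure gives the master equation. General accounts are Bensoussan-Frehse-Yam \cite{BFY} and Carmona-Delarue \cite{CD}; for dynamic programming, see Pham-Wei \cite{PW}. Classical solutions of master equations are constructed in Cardaliaguet-Delarue-Lasry-Lions \cite{CDLL}, Gangbo-M\'esz\'aros-Mou-Zhang \cite{GMMZ} and Jackson-M\'esz\'aros \cite{JM}. For degenerate noise, see Bansil-M\'esz\'aros-Mou \cite{BMM} and Bensoussan-Huang-Tang-Yam \cite{MFG}.

Our starting point is the work of Bensoussan-Huang-Tang-Yam \cite{BHTY} on linear dynamics and convex costs. Their forward-backward stochastic differential equations (FBSDEs) allow a controlled diffusion. Their theorems on the Bellman and master equations \cite[Theorems 7.2 and 8.3]{BHTY} exclude it through Assumption (B4). We ask whether this exclusion can be dropped. For the Bellman equation it can (Theorem~\ref{bellman}). For the master equation it cannot (Theorem~\ref{counter}). It can, however, be replaced by decay of the third derivatives of the costs at the rate $1/|x|$, together with uniform continuity in time (Theorem~\ref{master}). This rate is optimal up to a logarithmic factor.

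Close relatives of the first result are known. Li-Yu \cite{LY} solve the Bellman equation with controlled diffusion in the absence of mean field terms. Bensoussan-Huang-Tang-Yam \cite{Jump} solve it for nonlinear mean field jump-diffusions, when the drift and the columns of the diffusion use separate components of the control and the drift is nondegenerate in its component. Theorem~\ref{bellman} is a mean field version of the theorem of Li and Yu, and we prove it because everything else rests on it. For the master equation, Mou-Zhang-Zhou \cite{MZZ} treat volatility control with separable Hamiltonians and Lasry-Lions monotone data, and leave the displacement monotone case for later work. The recent second order results of Huang \cite{Huang} assume an uncontrolled diffusion. We know of no earlier existence theorem or counterexample for the master equation with convex costs and a controlled, degenerate diffusion.

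The main difficulty is that the master equation differentiates the Hessian of the unknown once more. This calls for more than two moments of the Jacobian flow of the FBSDEs, whereas convexity gives only two. Li and Yu point out that such $L^p$-estimates are open in general, and their argument avoids them. We obtain them in Theorem~\ref{lip}. A rescaling argument shows that the energy of the Jacobian flow is uniformly small on short time intervals. An inequality of Garsia's type \cite{Gar} converts this into fourth moments. These close a Lipschitz estimate for the Hessian, and hence for the optimal feedback.

In the counterexample, the Jacobian flow solves a mean-variance hedging problem and has heavy tails. We borrow from Schachermayer \cite{Sch} and Delbaen-Schachermayer \cite{DS} the device of stopping a pair of orthogonal stochastic exponentials; see \cite{DMSSS} for the role of reverse H\"older inequalities in such problems. The work lies in producing this behavior from smooth convex Markovian data. That unbounded degenerate dynamics can destroy regularity was shown for linear Kolmogorov equations by Hairer-Hutzenthaler-Jentzen \cite{HHJ}.

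Sections~\ref{s2} and \ref{s3} fix the notation and the control problem. Section~\ref{s4} treats the FBSDEs, Section~\ref{s5} the Bellman equation, and Section~\ref{s6} the moments of the Jacobian flow. Both results on the master equation are in Section~\ref{s7}. The proofs for Sections~\ref{s4}--\ref{s7} are given in Appendices~\ref{aA}--\ref{aD}, respectively.

\section{Problem Setting and Notations}\label{s2}

\subsection{Wasserstein space and Hilbert spaces of processes}

Let $\Pt=\Pt(\R^n)$ carry the metric $W_2$. We write $\bar m=\int x\,dm$, $|m|_2^2=\int|x|^2dm$ and $\jp x=(1+|x|^2)^{1/2}$. The value of a bilinear form $A$ is denoted by $A[\eta,\eta']$. A state-control pair is written $z=(x,v)\in\R^n\times\R^d$, and superscripts $x,v$ indicate components.

Let $(w_1,\dots,w_N)$ be a Wiener process and put $w_0(s)=s$. The filtration $(\F_s)$ is generated by $w$ and an independent atomless $\sigma$-algebra $\F_0$, which we are free to enlarge. To treat running and terminal costs together, let $I_t=[t,T]\cup\{\dagger\}$ carry Lebesgue measure plus a unit mass at $\dagger$, and put $I=I_0$ and $\F_\dagger=\F_T$.

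Let $\HH$ be the Hilbert space of adapted $\R^{n+d}$-valued processes in $L^2(I\times\Omega)$. A state $X$ and a control $v$ on $[t,T]$ define an element $Z=(X,v)$ of $\HH$, with $Z=0$ on $[0,t)$ and $Z_\dagger=(X_T,0)$. The space of adapted square integrable controls vanishing before time $t$ is $\VV_t$, and $\Pi_t$ is the orthogonal projection of $\VV=\VV_0$ onto it.

\subsection{Derivatives of functionals}

The linear functional derivative of a continuous $k:\Pt\to\R$ is a continuous function $\dn k(m)(\xi)$, of at most quadratic growth in $\xi$ uniformly on compact sets of measures, such that
\[
\frac{d}{d\ep}\Big|_{\ep=0+}k\big(m+\ep(m'-m)\big)=\int\dn k(m)(\xi)\,(m'-m)(d\xi).
\]
We normalize it to vanish at $\xi=0$. A \emph{version} of it is obtained by adding a term independent of $\xi$. Suppose that a version $U(x,m)$ has continuous derivatives in $x$ with
\begin{equation}\label{growth}
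|DU|\le C(1+|x|+|m|_2),\qquad |D^2U|\le C.
\end{equation}
If $dX=\sum_{j=0}^Nb^jdw_j$ with square integrable data and $m_s=\Law(X_s)$, then
\begin{equation}\label{chain}
k(m_s)-k(m_t)=\E\int_t^s\Big(DU(X_r,m_r)\cdot b^0_r+\frac12\sum_{j\ge1}D^2U(X_r,m_r)[b^j_r,b^j_r]\Big)dr.
\end{equation}
To see this, write each increment along a partition as $\int_0^1\E[U(X_{s_{i+1}},m^\theta)-U(X_{s_i},m^\theta)]d\theta$, where $m^\theta$ runs over the segment between the two laws. Then apply It\^o's formula and refine the partition.

\section{Problem Formulation}\label{s3}

\subsection{Mean field type control problem}

We write $\sigma^0$ for the drift, and $g(x,m,v,\dagger)=g_T(x,m)$ for the terminal cost. For $\xi\in L^2(\F_t)$ with law $m$, the value function is
\[
V(t,m)=\inf_{v\in\VV_t}\E\int_{I_t}g(X_s,\Law(X_s),v_s,s)\,ds,\qquad
dX_s=\sum_{j=0}^N\sigma^j(X_s,\Law(X_s),v_s,s)\,dw_j,\quad X_t=\xi .
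\]
Conditions on $g$ are always imposed for all $s\in I$, so they include $g_T$.

\medskip\noindent
\textbf{(H1)} For $0\le j\le N$, $\sigma^j=\sigma_0^j(s)+\sigma_1^j(s)x+\sigma_2^j(s)\bar m+\sigma_3^j(s)v$, with coefficients continuous in $s$.

\medskip\noindent
\textbf{(H2)} The derivatives
\[
D_z^2g,\qquad D_zD_\xi\dn g,\qquad D_\xi^2\dn g,\qquad D_{\xi'}D_\xi\frac{d^2g}{d\nu^2}
\]
exist, in any order of differentiation, and are bounded. They, the intermediate derivatives and $g$ are jointly continuous.

\medskip
For $\mu\in\Pt(\R^{n+d})$ with first marginal $m$, put
\[
\gamma(s,\mu,z)=g(x,m,v,s)+\int\dn g(x',m,v',s)(x)\,\mu(dz'),\qquad
\kappa(s,\mu,z,z')=\dn{D\gamma}(s,\mu,z)(z'),
\]
where $D=D_z$. By (H2), $D^2\gamma$ and $D_{z'}\kappa$ are bounded and continuous.

\subsection{Lifting and maximum principle}

The state-control pair has the form $Z=Y+Sv$. Here $Y\in\HH$ is the pair for the zero control, and $S:\VV\to\HH$ is the bounded linear solution map for zero initial state and $\sigma_0^j=0$. Up to a constant, the cost is $\mathcal G(Z)=\E\int_Ig(X_s,\Law(X_s),v_s,s)ds$. Its gradient $\Phi(Z)_s=D\gamma(s,\Law(Z_s),Z_s)$ is Lipschitz on $\HH$, with G\^ateaux derivative
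\begin{equation}\label{hess}
(\Phi'(Z)\zeta)_s=D^2\gamma(s,\Law(Z_s),Z_s)\zeta_s+\tilde\E\big[D_{z'}\kappa(s,\Law(Z_s),Z_s,\tilde Z_s)\tilde\zeta_s\big],
\end{equation}
where tildes denote an independent copy. Our convexity assumption is the following.

\medskip\noindent
\textbf{(H3)} There is $\lambda>0$ such that $v\mapsto\mathcal G(Z+Sv)-\lambda\|v\|^2$ is convex on $\VV$ for every $Z\in\HH$.

\medskip
This covers both regimes of \cite{BHTY}. Under their joint convexity condition (B3)-(ii), the functional $\mathcal G(Z)-\lambda\|Z^v\|^2$ is convex on all of $\HH$. Under their (B3)-(i) with a large constant, convexity in $v$ dominates the other terms of \eqref{hess}.

The \emph{adjoint} of $a\in\HH$ is the solution $\pi=(\pi^0,\dots,\pi^N)$, with $P=\pi^0$, of
\begin{equation}\label{adj}
-dP=\Big(a^x+\sum_{j=0}^N\big(\sigma_1^{j*}\pi^j+\sigma_2^{j*}\E\pi^j\big)\Big)ds-\sum_{j=1}^N\pi^jdw_j,\qquad P_T=a^x_\dagger .
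\end{equation}
It\^o's formula gives $S^*a=a^v+\sum_{j=0}^N\sigma_3^{j*}\pi^j$. Thus the FBSDEs of the maximum principle read
\begin{equation}\label{FB}
Z=Y+Sv,\qquad v\in\VV_t,\qquad \Pi_tS^*\Phi(Z)=0 .
\end{equation}

\subsection{The individual problem}

Let $Z$ solve \eqref{FB} from $(t,m)$, and let $\pi$ be the adjoint of $\Phi(Z)$. Put $\mu_s=\Law(Z_s)$, $m_s=\Law(X_s)$ and
\begin{equation}\label{data}
\beta^j_s=\sigma_0^j+\sigma_2^j\E X_s,\qquad e_s=\sum_{j=0}^N\sigma_2^{j*}\E\pi^j_s,\qquad \ell(s,z)=\gamma(s,\mu_s,z)+e_s\cdot x,
\end{equation}
with $\beta=0$ and $e=0$ outside $[t,T]$. The \emph{individual problem} from $(s,x)$ is to minimize $\E\int_{I_s}\ell(r,Z_r)dr$ subject to
\begin{equation}\label{ind}
dX=\sum_{j=0}^N(\beta^j+\sigma_1^jX+\sigma_3^jv)\,dw_j,\qquad X_s=x .
\end{equation}
Its value is $u(s,x)$, and its optimal pair and adjoint are $Z^{s,x}$ and $\pi^{s,x}$. A \emph{variation from $\eta$} is a solution $\zeta$ of \eqref{ind} with $\beta=0$, initial state $\eta$ and any control. The map $S$ for this problem, in which $\sigma_2^j=0$, is denoted by $S^\circ$.

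\section{Well-posedness of the FBSDEs and Regularity of the Solution}\label{s4}

One lemma serves for the mean field problem, the individual problem and their linearizations. It and the next lemma are proved in Appendix~\ref{aA}. Results of this kind appear in \cite{BHTY,LY}.

\begin{lemma}\label{abs}
Let $S:\VV\to\HH$ be any bounded linear map. Let $\Phi:\HH\to\HH$ be any Lipschitz map with $(\Phi(Z+Sv)-\Phi(Z),Sv)\ge2\lambda\|v\|^2$ for all $Z,v$. Then \eqref{FB} has a unique solution $Z=\mathcal Z(t,Y,\Phi)$, and it is Lipschitz in $Y$. Moreover:

(i) If $t_k\to t$, $Y_k\to Y$, and $\Phi_k\to\Phi$ pointwise with common constants, then $\mathcal Z(t_k,Y_k,\Phi_k)\to Z$.

(ii) Suppose that $\Phi$ is G\^ateaux differentiable at $Z$, and that $(Y_\ep-Y)/\ep\to\dot Y$ and $a_\ep\to a$ in $\HH$. Then $Z_\ep=\mathcal Z(t,Y_\ep,\Phi+\ep a_\ep)$ satisfies
\[
\frac{Z_\ep-Z}\ep\to\dot Z:=\mathcal Z(t,\dot Y,\Phi'(Z)+a),\qquad \frac{\Phi(Z_\ep)-\Phi(Z)}\ep\to\Phi'(Z)\dot Z .
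\]
\end{lemma}

\begin{lemma}\label{indiv}
Assume (H1)--(H3). Then $V$ is well defined and continuous, and
\begin{equation}\label{conv}
\E\int_ID^2\ell(s,Z'_s)[S^\circ v,S^\circ v]\,ds\ge2\lambda\|v\|^2\qquad\text{for all }Z'\in\HH,\ v\in\VV .
\end{equation}

(i) The map $x\mapsto Z^{s,x}\in\HH$ is $C^1$, with bounded derivative $\nabla Z^{s,x}$, and $u(s,\cdot)$ is $C^2$. The process $\nabla Z^{s,x}\eta$ minimizes $\E\int_{I_s}D^2\ell(Z^{s,x})[\zeta,\zeta]$ among variations from $\eta$. The minimum is $D^2u(s,x)[\eta,\eta]$.

(ii) The functions $p(t,x,m):=Du(t,x)$ and $K(t,x,m):=D^2u(t,x)$ are continuous and obey the bounds \eqref{growth}. The processes $Z^{t,x}$, $\pi^{t,x}$, $\nabla Z^{t,x}$ and the data $\beta,e$ are continuous in $(t,x,m)$ with values in $L^2$.

(iii) The mean field optimal pair and adjoint are $(Z^{t,x},\pi^{t,x})|_{x=\xi}$. For $s\ge t$ we have $Du(s,\cdot)=p(s,\cdot,m_s)$ and $P^{t,x}_s=Du(s,X^{t,x}_s)$. On $I_s$, we have $Z^{t,x}=Z^{s,y}|_{y=X_s^{t,x}}$.

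(iv) Write $Z=Z^{s,x}$. For $s\le\tau\le T$ and every variation $\zeta$ from $\eta'$ at time $s$,
\begin{equation}\label{euler}
D^2u(s,x)[\eta,\eta']=\E\Big[\int_s^\tau D^2\ell(r,Z_r)[\nabla Z_r\eta,\zeta_r]\,dr+D^2u(\tau,X_\tau)[\nabla X_\tau\eta,\zeta^x_\tau]\Big].
\end{equation}
\end{lemma}

\section{Bellman Equation}\label{s5}

For a function $U(t,x,m)$, put
\[
L_U(t,x,m,v)=g+\sigma^0\cdot DU+\frac12\sum_{j\ge1}D^2U[\sigma^j,\sigma^j],\qquad H_U=\inf_vL_U ,
\]
where $g$ and $\sigma^j$ are evaluated at $(x,m,v,t)$. We call $U$ \emph{regular} if $U,DU,D^2U$ are continuous, \eqref{growth} holds, and $D_v^2L_U$ is uniformly positive definite. The minimizer $\hat v_U(t,x,m)$ is then unique, continuous, and bounded by $C(1+|x|+|m|_2)$. A \emph{classical solution} of the Bellman equation
\begin{equation}\label{B}
\partial_tV(t,m)+\int H_U(t,x,m)\,dm(x)=0,\qquad V(T,m)=\int g_T(x,m)\,dm(x),\qquad U=\dn V,
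\end{equation}
is a continuous solution for which $\partial_tV$ is continuous and $U$ is regular. The next theorem is proved in Appendix~\ref{aB}.

\begin{theorem}\label{bellman}
Under (H1)--(H3), the value function is the unique classical solution of \eqref{B}. Its derivative $U$ satisfies $DU=p$, $D^2U=K$ and $D_v^2L_U\ge2\lambda$. The optimal control of the individual problem, and hence of the mean field problem, is $\hat v(s,X_s,m_s)$, where $\hat v=\hat v_U$.
\end{theorem}

\section{$L^p$-Regularity of the Jacobian Flow}\label{s6}

As in \cite{BHTY}, the master equation requires one more derivative.

\medskip\noindent
\textbf{(H2')} In addition to (H2), the following derivatives exist and are bounded and continuous:
\[
D_z^3g,\qquad D_z^2D_\xi\dn g,\qquad D_zD_\xi^2\dn g,\qquad D_\xi^3\dn g,\qquad D_{\xi'}D_\xi^2\frac{d^2g}{d\nu^2}.
\]
Then $D^3\gamma$ and $D_zD_{z'}\kappa$ are bounded and continuous. In particular, $D^2\gamma$ is Lipschitz in $(\mu,z)$.

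\medskip\noindent
\textbf{(H4)} One of the following holds. Bounds and uniformity are required only for $m$ in bounded sets.
\begin{itemize}
\item[(a)] $\sigma_3^j=0$ for $1\le j\le N$.
\item[(b)] The functions $\jp x|D_z^3g|$ and $\jp\xi|D_\xi^3\dn g|$ are bounded. The functions $D_z^2g$ and $D_\xi^2\dn g$ are continuous in $s$, uniformly in the other variables.
\item[(c)] $\sigma_1^j=0$ for $0\le j\le N$, and $D_xg$, $D_vg|_{v=0}$ and $D_\xi\dn g$ are bounded. These three functions, $D_z^2g$ and $D_\xi^2\dn g$ are continuous in $s$, uniformly in the other variables.
\end{itemize}

Case (a) is the setting of \cite{BHTY}. Case (b) puts no restriction on the linear dynamics. Case (c) requires no decay; a model is $dX=\sum_jv^jdw_j$ with cost $g_1(x,m)+g_2(v)$, where $g_1$ and $g_T$ are Lipschitz. Our main estimate, proved in Appendix~\ref{aC}, is the following.

\begin{theorem}\label{lip}
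Assume (H1), (H2'), (H3) and (H4), and let $\K\subset\Pt$ be compact. Then, for $m\in\K$, all $t,x,x'$ and every $q\in[2,\infty)$,
\[
|\hat v(t,x,m)-\hat v(t,x',m)|\le C_\K|x-x'|,\qquad \E\int_{I_t}|\nabla Z^{t,x}_s|^qds\le C_{\K,q}.
\]
\end{theorem}

\section{Mean Field Type Master Equation}\label{s7}

The master equation is
\begin{equation}\label{M}
\partial_tU+H_U+\mathcal N_U=0,\qquad U(T,x,m)=g_T(x,m)+\int\dn{g_T}(\xi,m)(x)\,dm(\xi),
\end{equation}
with the nonlocal term
\begin{align*}
\mathcal N_U(t,x,m)=\int\Big\{&\hat\sigma^0\cdot\dn{DU}(t,\xi,m)(x)+\frac12\sum_{j\ge1}\dn{D^2U}(t,\xi,m)(x)[\hat\sigma^j,\hat\sigma^j]\\
&+\dn g(\xi,m,\hat v_U,t)(x)+DU\cdot\sigma_2^0x+\sum_{j\ge1}D^2U[\hat\sigma^j,\sigma_2^jx]\Big\}\,dm(\xi).
\end{align*}
Here $\hat v_U,DU,D^2U$ are evaluated at $(t,\xi,m)$, and $\hat\sigma^j=\sigma^j(\xi,m,\hat v_U,t)$. In case (a) this is the master equation of \cite{BHTY}, with $dH/d\nu$ there understood to act also on the factor $\sigma$ in its last argument.

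A \emph{classical solution} is a regular solution such that $\partial_tU$, $\dn{DU}$ and $\dn{D^2U}$ exist and are continuous, and such that, for every compact $\K$,
\begin{equation}\label{bd}
\Big|\dn{DU}(t,\xi,m)(x)\Big|+\Big|\dn{D^2U}(t,\xi,m)(x)\Big|\le C_\K\jp x,\qquad m\in\K .
\end{equation}
The following two theorems are proved in Appendix~\ref{aD}.

\begin{theorem}\label{master}
Under (H1)--(H3), equation \eqref{M} has at most one classical solution, and any such solution is a version of $\dn V$. If (H2') and (H4) also hold, a classical solution exists.
\end{theorem}

\begin{theorem}\label{counter}
Let $\alpha\in(0,\frac12]$. There is a problem on the time interval $[-1,2]$, with $n=5$ and $d=N=3$, that satisfies (H1), (H2') and (H3) and has the following properties.

The costs are smooth, uniformly convex functions of $x$, $v$ and one coordinate of $\bar m$ combined linearly, so that (B3)-(ii) of \cite{BHTY} holds. All their derivatives of order at least two in these variables are bounded. Condition (H4)(b) holds, except that the bound on $D_z^3g$ is weakened to
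\[
\jp x\,|D_z^3g|\le C(1+\log\jp x)^{26}.
\]
Nevertheless:

(i) For some $x_0$ and some segment $m^\ep=m+\ep(m'-m)$, the difference $K(0,x_0,m^\ep)-K(0,x_0,m)$ is not $O(\ep^\alpha)$ as $\ep\downarrow0$. In particular, $\dn{D^2U}$ does not exist for $U=\dn V$.

(ii) No version of $\dn V$ has a continuous time derivative.

Consequently \eqref{M} has no classical solution.
\end{theorem}

On $[0,2]$, which is all that (i) involves, the coefficients of the dynamics are smooth. The construction also gives a problem without mean field terms whose value function is not $C^{2,\alpha}$ in $x$. So the $C^2$ regularity in \cite{LY} cannot be raised by any fixed H\"older exponent. Part (ii) shows that the failure does not depend on how $\mathcal N_U$ is interpreted. We do not determine the critical power of the logarithm.

\appendix

\section{Proof of Statements in Section~\ref{s4}}\label{aA}

\subsection{Proof of Lemma~\ref{abs}}

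The map $F(v)=\Pi_tS^*\Phi(Y+Sv)$ is Lipschitz and strongly monotone on $\VV_t$. Hence $v\mapsto v-\ep F(v)$ is a contraction for small $\ep$. The unique zero $v$ of $F$ satisfies
\[
2\lambda\|v-v'\|\le\|F(v')\|\qquad\text{for all }v'\in\VV_t .
\]
This gives the Lipschitz dependence on $Y$. For (i), apply the inequality to the $k$-th problem with $v'=\Pi_{t_k}v$. The right side tends to $\|F(v)\|=0$, since $\Pi_{t_k}\to\Pi_t$ strongly. For (ii), write $\dot Z=\dot Y+S\dot v$ and apply the inequality to the perturbed problem with $v'=v+\ep\dot v$. The right side is $o(\ep)$, because $\Phi$ is Lipschitz and G\^ateaux differentiable at $Z$. The last limit in (ii) follows for the same reason. \qed

\subsection{Proof of Lemma~\ref{indiv}}

By (H3) and Lemma~\ref{abs}, the system \eqref{FB} has a unique solution, which is the optimal pair. It can be solved in the filtration generated by $\xi$ and the increments of $w$ after $t$, and the result also solves it in $(\F_s)$. So the optimal pair is a function of $\xi$ and these increments, determined by $(t,m)$, and $V$ is well defined. By uniqueness, the restriction to $I_s$ is the optimal pair from $X_s$. Thus the data \eqref{data} for $(s,m_s)$ are the restrictions of those for $(t,m)$.

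If $(t_k,m_k)\to(t,m)$, choose initial states converging in $L^2(\F_0)$. Lemma~\ref{abs}(i) and the standard estimate for \eqref{adj} show that $Z$ and $\pi$ converge in $L^2$. Hence $V,\beta,e$ converge, and $\int_IW_2^2(\mu_s^k,\mu_s)ds\to0$.

To prove \eqref{conv}, take an event $E\in\F_0$ of probability $\ep$ and a symmetric $\F_0$-measurable sign $\varsigma$. Choose them independent of each other and of $Z,Z',v$. The process $\varsigma1_ES^\circ v$ has mean zero, so it equals $S(\varsigma1_Ev)$. Apply (H3) in this direction at the point $1_EZ'+1_{E^c}Z$. The second term of \eqref{hess} vanishes by the symmetry of $\varsigma$. Dividing by $\ep$ and letting $\ep\to0$ gives \eqref{conv}.

Lemma~\ref{abs} therefore applies to $S^\circ$, both with the map $Z'\mapsto D\ell(Z')$ and with its linearizations. Part (ii) of that lemma gives $\nabla Z^{s,x}$ and its minimizing property. Part (i) gives continuity of $Z^{t,x}$ and $\pi^{t,x}$. It then gives continuity of $\nabla Z^{t,x}$, because the bounded processes $D^2\ell(Z^{t,x})$ converge in measure.

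Using the optimal control from each of two initial points at the other one shows that $Du(s,x)=P^{s,x}_s$. Freezing $\mu_s$, $\E X_s$ and $\E\pi_s$ turns \eqref{FB} into the individual optimality system. Uniqueness then gives (iii); random initial states are substituted by approximating them with simple ones.

Finally, It\^o's formula for $P\cdot\zeta^x$ and the optimality condition give
\[
Du(s,x)\cdot\eta'=\E\Big[\int_s^\tau D\ell(r,Z_r)\cdot\zeta_r\,dr+Du(\tau,X_\tau)\cdot\zeta_\tau^x\Big].
\]
Differentiate in $x$, first with $\tau=T$, where $u(T,\cdot)=\ell(\dagger,\cdot)$. This shows that $u(s,\cdot)$ is $C^2$ and that $K$ is bounded and continuous. Differentiating for general $\tau$ then gives \eqref{euler}, and the choice $\zeta=\nabla Z\eta$ identifies the minimum in (i). The bound on $p$ follows from the Lipschitz dependence in Lemma~\ref{abs}. \qed

\section{Proof of Statements in Section~\ref{s5}}\label{aB}

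\subsection{Proof of Theorem~\ref{bellman}}

\emph{Step 1: the derivative in $m$.} Exchanging optimal controls as above shows that $\xi\mapsto V(t,\Law(\xi))$ is $C^1$ on $L^2(\F_0)$, with gradient $P_t=p(t,\xi,\Law(\xi))$. Let $\xi\sim m$ and $\xi'\sim m'$, and let $E$ be an independent event of probability $\ep$. Put $\xi^r=\xi+r1_E(\xi'-\xi)$. Then $\xi^1\sim m+\ep(m'-m)$, and
\[
V(t,\Law(\xi^1))-V(t,m)=\ep\int_0^1\E\big[p\big(t,\xi+r(\xi'-\xi),\Law(\xi^r)\big)\cdot(\xi'-\xi)\big]dr .
\]
Dividing by $\ep$ and letting $\ep\to0$, we find $U(t,x,m):=\dn V(t,m)(x)=u(t,x)-u(t,0)$.

\emph{Step 2: convexity of $L_U$.} Fix $t<T$, $(x,v)$ and $\eta\in\R^d$. In \eqref{conv}, let $Z'=(x,v)$ on $[t,t+h)$ and $Z'=Z^{t+h,x}$ on $I_{t+h}$. Take the variation $\zeta$ from $0$ at time $t$ whose control is $\eta$ on $[t,t+h)$, continued by $\zeta=\nabla Z^{t+h,x}\zeta^x_{t+h}$. In $L^2$,
\[
\zeta^x_{t+h}=\sum_{j\ge1}\sigma_3^j(t)\eta\,\big(w_j(t+h)-w_j(t)\big)+o(\sqrt h),
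\]
and this variable is independent of $Z^{t+h,x}$ and $\nabla Z^{t+h,x}$. Lemma~\ref{indiv}(i) gives
\[
h\,D_v^2g(x,m,v,t)[\eta,\eta]+h\sum_{j\ge1}K(t,x,m)[\sigma_3^j\eta,\sigma_3^j\eta]+o(h)\ge2\lambda h|\eta|^2 .
\]
Hence $D_v^2L_U\ge2\lambda$, also at $t=T$ by continuity. So $U$ is regular.

\emph{Step 3: feedback.} Along an individual optimal pair we have $P_s=Du(s,X_s)$. We compute the covariation of $P$ with $w_j$ along partitions, as in Gozzi-Russo \cite{GR}. Split each increment of $P$ into
\[
\big[Du(s_{i+1},X_{s_{i+1}})-Du(s_{i+1},X_{s_i})\big]+\big[Du(s_{i+1},X_{s_i})-Du(s_i,X_{s_i})\big].
\]
By continuity of $D^2u$, the first brackets contribute $\int D^2u\,\sigma^jds$ in the limit. The second brackets are $\F_{s_i}$-measurable and uniformly small in $L^2$, so their contribution vanishes by It\^o's isometry. Thus $\pi^j_s=D^2u(s,X_s)\sigma^j(X_s,m_s,v_s,s)$ for $j\ge1$. The condition $D_v\ell+\sum_j\sigma_3^{j*}\pi^j=0$ becomes $D_vL_U(s,X_s,m_s,v_s)=0$. By Step 2, $v_s=\hat v(s,X_s,m_s)$.

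\emph{Step 4: the equation.} Along the optimal pair,
\[
V(t,m)-V(t+h,m)=\E\int_t^{t+h}g\,ds+V(t+h,m_{t+h})-V(t+h,m).
\]
Apply \eqref{chain} to $V(t+h,\cdot)$, divide by $h$, and use the continuity and linear growth of $\hat v$. The right derivative of $V(\cdot,m)$ is $-\int H_U\,dm$, which is continuous. Hence $V$ solves \eqref{B} classically.

\emph{Step 5: uniqueness.} Let $V'$ be a classical solution with derivative $U'$. By \eqref{chain}, the cost of any control with state $X$ equals
\[
V'(t,m)+\E\int_t^T\big(L_{U'}(s,X_s,\Law(X_s),v_s)-H_{U'}(s,X_s,\Law(X_s))\big)ds .
\]
So $V'\le V$. Now use the control $\hat v_{U'}(s_i,X_{s_i},\Law(X_{s_i}))$ on each interval $[s_i,s_{i+1})$ of a partition. Linear growth gives $\E[\sup_s|X_s|^4\mid\xi]\le C\jp\xi^4$ for all partitions. Hence $\sup_s|X_s|^2$ is uniformly integrable, and the laws of $X_s$ stay in a compact set. Also $X_s-X_{s_i}\to0$ in $L^2$ as the mesh vanishes. By continuity and quadratic growth, the integral above tends to zero. Thus $V'\ge V$. \qed

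\section{Proof of Statements in Section~\ref{s6}}\label{aC}

\subsection{Proof of Theorem~\ref{lip}}

Let $\hat\K$ be the set of pairs $(s,m_s)$ reached by optimal flows starting in $[0,T]\times\K$. It is compact by Lemma~\ref{indiv}, and it is invariant under the flow. All constants below are uniform on $\hat\K$. Along a flow we abbreviate $K_s(x)=K(s,x,m_s)$ and $\hat v_s(x)=\hat v(s,x,m_s)$.

It suffices to prove the Lipschitz bound on $\hat\K$. The closed-loop equation then has Lipschitz coefficients, so $\E\sup_s|Z^{t,x}_s-Z_s^{t,x'}|^q\le C_q|x-x'|^q$, and Fatou's lemma bounds $\nabla Z$.

In case (a), $\hat v$ solves $D_vg+\sigma_3^{0*}p=0$ and is Lipschitz by Theorem~\ref{bellman}. In the other cases, put $\varrho(x)=\jp x$ under (b) and $\varrho=1$ under (c), and let
\[
\delta(x,x')=\frac{|x-x'|}{\varrho(x)+\varrho(x')} .
\]
In both cases $|D^3\ell|\le C/\varrho(x)$, and the closed-loop coefficients $\sigma^j(x,m_s,\hat v_s(x),s)$ are bounded by $C\varrho(x)$. Under (c), the latter holds because \eqref{adj} makes $p$ bounded, so that $D_vL_U|_{v=0}$ and $\hat v$ are bounded. It\^o's formula for negative powers of $\jp X$ gives
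\begin{equation}\label{neg}
\E\sup_s\varrho(X_s^{t,x})^{-4}\le C\varrho(x)^{-4}.
\end{equation}
Comparing the equations $D_vL_U=0$ at $x$ and $x'$, and using $D_v^2L_U\ge2\lambda$, we get
\begin{equation}\label{feed}
|\hat v_s(x)-\hat v_s(x')|\le C|x-x'|+C\varrho(x')\,|K_s(x)-K_s(x')| .
\end{equation}
So it is enough to show that $|K_s(x)-K_s(x')|\le C\delta(x,x')$.

\emph{Step 1: small energy on short intervals.} We claim that
\begin{equation}\label{small}
\theta(h):=\sup_{(t,m)\in\hat\K,\ x\in\R^n}\E\int_t^{(t+h)\wedge T}|\nabla Z_s^{t,x}|^2ds\longrightarrow0\qquad\text{as }h\to0 .
\end{equation}
This follows if the processes $\nabla Z^{t,x}$ form a relatively compact subset of $\HH$. Consider a sequence $(t_k,m_k,x_k)$ with $(t_k,m_k)\to(t,m)$, and mark the corresponding objects with a superscript $k$. We pass to subsequences freely. By Lemma~\ref{indiv}(ii) we may assume that $|x_k|\to\infty$ and $\mu_s^k\to\mu_s$ for a.e.\ $s$.

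Put $(o_k,R_k)=(0,|x_k|)$ under (b), and $(o_k,R_k)=((x_k,0),1)$ under (c). On $I_{t_k}$, the process $\tilde Z^k=(Z^k-o_k)/R_k$ is optimal for the inhomogeneity $\beta^k/R_k$ and the cost with gradient
\[
\phi_k(s,z)=R_k^{-1}D\ell^k(s,o_k+R_kz).
\]
Its initial states are bounded, and we may assume that they converge.

Let $O=\{z:x\ne0\}$ under (b), and $O=\R^{n+d}$ under (c). By (H2') and (H4), the functions $(s,\mu,z)\mapsto D^2\gamma(s,\mu,o_k+R_kz)$ are uniformly bounded and locally equicontinuous for $z\in O$. By the Arzel\`a-Ascoli theorem, we may assume that $D\phi_k(s,\cdot)$ converges locally uniformly on $O$ for a.e.\ $s$.

We may also assume that $\phi_k(\cdot,0)$ converges in $L^2(I)$. Under (b) it tends to zero. Under (c), use the convergence of $e^k$ and apply the Arzel\`a-Ascoli theorem to $D\gamma(s,\mu,o_k)$. Integrating $D\phi_k$ along rays, we see that $\phi_k(s,\cdot)$ converges on $O$, and hence everywhere by the uniform Lipschitz bound. The induced maps on $\HH$ therefore converge pointwise, and Lemma~\ref{abs}(i) gives $\tilde Z^k\to\tilde Z$ in $\HH$.

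Under (b), Fatou's lemma and \eqref{neg} give $\E\int_{I_t}|\tilde X_s|^{-4}ds<\infty$. So in both cases $\tilde Z\in O$ a.e.\ on $I_t\times\Omega$. It follows that the bounded processes $D^2\ell^k(s,Z_s^k)$ converge in measure. Lemma~\ref{abs}(i), applied to the linearized problems, shows that $\nabla Z^k$ converges in $\HH$. This proves \eqref{small}.

\emph{Step 2: fourth moments.} Fix a flow, a time $t$ on it, and $\tau\in[t,T]$ with $\tau\le t+h$. Write $Z=Z^{t,x}$, $Z'=Z^{t,x'}$ and $A_s=\int_t^s|Z_r-Z'_r|^2dr$. By \eqref{small} and Lemma~\ref{indiv}(iii),
\[
\E[A_\tau-A_s\mid\F_s]\le\theta(h)\,|X_s-X'_s|^2 .
\]
Let $\tau_k$ be the minimum of $\tau$ and the first time at which $|X-X'|\ge k$. Put $M=\sup_{t\le s\le\tau_k}|X_s-X_s'|^2$, which is bounded. Then
\[
\E A_{\tau_k}^2=2\,\E\int_t^{\tau_k}(A_{\tau_k}-A_s)\,dA_s\le2\theta(h)\,\E[MA_{\tau_k}]<\infty ,
\]
so $\|A_{\tau_k}\|_2\le2\theta(h)\|M\|_2$. On the other hand, the Burkholder-Davis-Gundy inequality gives $\|M\|_2\le C(|x-x'|^2+\|A_{\tau_k}\|_2)$. For small $h$ we absorb the last term and let $k\to\infty$. We then pass to derivatives by Fatou's lemma and use \eqref{neg}. The outcome is
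\begin{equation}\label{four}
\Big\|\sup_{t\le s\le\tau}\delta(X_s,X'_s)\Big\|_2\le C\delta(x,x'),\qquad
\|\nabla X_\tau\|_4\le C,\qquad
\Big\|\int_t^\tau|\nabla Z_s|^2ds\Big\|_2\le C\theta(h).
\end{equation}

\emph{Step 3: the Hessian.} Use \eqref{euler} at $x$ with $\zeta=\nabla Z'\eta'$, and at $x'$ with $\zeta=\nabla Z\eta$. By symmetry of the Hessians,
\begin{equation}\label{diff}
K_t(x)-K_t(x')=\E\Big[\int_t^\tau\big(D^2\ell(Z)-D^2\ell(Z')\big)[\nabla Z,\nabla Z']\,ds+\big(K_\tau(X_\tau)-K_\tau(X'_\tau)\big)[\nabla X_\tau,\nabla X'_\tau]\Big].
\end{equation}
Moreover,
\begin{equation}\label{osc}
|D^2\ell(s,Z_s)-D^2\ell(s,Z_s')|\le C\delta(X_s,X'_s)+C|K_s(X_s)-K_s(X_s')| .
\end{equation}
If $\delta\ge1/8$, this holds because $D^2\ell$ is bounded. Otherwise $\varrho$ is comparable to $\varrho(X_s')$ on the segment between the two points, and \eqref{osc} follows from $|D^3\ell|\le C/\varrho$ and \eqref{feed}.

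For $\ep>0$, define
\[
M_\ep(t)=\sup_{t\le s\le T}\ \sup_{x,x'}\frac{|K_s(x)-K_s(x')|}{\delta(x,x')+\ep},
\]
which is finite because $K$ is bounded. Insert \eqref{osc} into \eqref{diff}, and use \eqref{four} and H\"older's inequality. Doing this for every initial time in $[t,\tau]$ gives
\[
M_\ep(t)\le CM_\ep(\tau)+C\theta(h)\big(1+M_\ep(t)\big),
\]
with $C$ independent of $\ep$ and of small $h$. Fix $h$ with $C\theta(h)\le\frac12$. Then $M_\ep(t)\le2CM_\ep(\tau)+1$. The bound on $D^3\ell(\dagger,\cdot)$ gives $M_\ep(T)\le C$. Finitely many iterations bound $M_\ep$ on the whole interval, independently of $\ep$. Letting $\ep\to0$ completes the proof. \qed

\section{Proof of Statements in Section~\ref{s7}}\label{aD}

\subsection{Proof of Theorem~\ref{master}}

Throughout, $m^\ep=m+\ep\,\mathsf n$ with $\mathsf n=m'-m$.

\emph{Step 1: reduction and uniqueness.} Let $U$ be regular, with continuous derivatives $\dn{DU}$ and $\dn{D^2U}$ satisfying \eqref{bd}. The difference $H_U(t,\xi,m^\ep)-H_U(t,\xi,m)$ lies between the values of $L_U(t,\xi,m^\ep,v)-L_U(t,\xi,m,v)$ at the two minimizers. It is therefore $O(\ep\jp\xi^2)$, and its derivative at $\ep=0$ is that of $L_U$ with $v=\hat v_U$ held fixed. By dominated convergence,
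\begin{equation}\label{pot}
H_U+\mathcal N_U\ \text{ is a version of the linear functional derivative of }\ m\mapsto\int H_U\,dm .
\end{equation}

If $U$ is a classical solution of \eqref{M}, then \eqref{pot} makes it a version of the derivative of
\[
V'(t,m)=\int g_T\,dm+\int_t^T\!\!\int H_U\,dm\,ds .
\]
So $V'$ is a classical solution of \eqref{B}, and $V'=V$. This determines $DU$ and $D^2U$, and then \eqref{M} determines $U$.

Conversely, suppose that $p$ and $K$ have continuous linear functional derivatives satisfying \eqref{bd}. Form $H$ and $\mathcal N$ from $(p,K)$, and define $U$ by integrating \eqref{M} in time. By \eqref{B} and \eqref{pot}, $U$ is a version of $\dn V$. Hence $(DU,D^2U)=(p,K)$, and $U$ is a classical solution. It remains to differentiate $p$ and $K$ in $m$.

\emph{Step 2: derivative of the data.} Fix $t$. Let $\ell^\ep,\beta^\ep$ be the data for $(t,m^\ep)$, and let $Z^{\ep,x},\pi^{\ep,x}$ be the corresponding individual solutions from $(t,x)$. Take $\xi_0\sim m$, and put $(Z^\ep,\pi^\ep)=(Z^{\ep,x},\pi^{\ep,x})|_{x=\xi_0}$. We omit the superscript $\ep$ when $\ep=0$. The probability measures
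\[
\mu_s^{\ep,r}=\int\Law(Z_s^{\ep,x})\,m^{r\ep}(dx),\qquad 0\le r\le1,
\]
join $\Law(Z_s^\ep)$ to the optimal law for $m^\ep$, by Lemma~\ref{indiv}(iii). Hence, on $I_t$,
\begin{align*}
\beta^{\ep,j}&=\sigma_0^j+\sigma_2^j\E X^\ep+\ep b^{\ep,j},\\
D\ell^\ep(s,z)&=D\gamma(s,\Law(Z_s^\ep),z)+\Big(\sum_j\sigma_2^{j*}\E\pi_s^{\ep,j},0\Big)+\ep a^\ep(s,z),
\end{align*}
where the terms involving $\pi$ are absent at $s=\dagger$, and
\begin{align*}
b^{\ep,j}_s&=\sigma_2^j\int\E X_s^{\ep,x}\,\mathsf n(dx),\\
a^\ep(s,z)&=\int\Big\{\int_0^1\E\,\kappa(s,\mu_s^{\ep,r},z,Z_s^{\ep,x})\,dr+\Big(\sum_j\sigma_2^{j*}\E\pi_s^{\ep,x,j},0\Big)\Big\}\,\mathsf n(dx).
\end{align*}

Thus $(Z^\ep,\pi^\ep)$ solves the mean field system \eqref{FB} from the \emph{fixed} initial state $\xi_0$, with $\ep b^\ep$ added to the state equation and $\ep a^\ep(Z^\ep)$ added to $\Phi$. The processes $Z^{\ep,x},\pi^{\ep,x}$ are continuous in $\ep$ and bounded by $C\jp x$ in $L^2$, and $\kappa$ is Lipschitz in $z'$ and vanishes at $z'=0$. So $b^\ep\to b$ and $a^\ep(Z^\ep)\to a(Z)$ in $L^2$. By Lemma~\ref{abs}(ii), $(Z^\ep,\pi^\ep)$ has a derivative $(\dot Z,\dot\pi)$ at $\ep=0$, which is a bounded linear function of $(a(Z),b)$. Put
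\[
\dot\beta^j=b^j+\sigma_2^j\E\dot X,\qquad
\varphi(s,z)=a(s,z)+\E\big[D_{z'}\kappa(s,\mu_s,z,Z_s)\dot Z_s\big]+\Big(\sum_j\sigma_2^{j*}\E\dot\pi^j_s,0\Big).
\]
Then $(\beta^\ep-\beta)/\ep\to\dot\beta$ in $L^2$. Since $D_{z'}\kappa$ and $D_zD_{z'}\kappa$ are bounded and continuous, whenever $W^\ep\to W$ in $\HH$ we also have
\begin{equation}\label{dl}
\ep^{-1}(D\ell^\ep-D\ell)(W^\ep)\to\varphi(W),\qquad \ep^{-1}(D^2\ell^\ep-D^2\ell)(W^\ep)\to D\varphi(W)\quad\text{in }L^2(I_t\times\Omega).
\end{equation}

The formulas for $\dot\beta$ and $\varphi$ are linear in $\mathsf n$. Let $\dot\beta^x,\varphi^x$ be their values for $\mathsf n=\delta_x-\delta_0$. Then $(\dot\beta,\varphi)=\int(\dot\beta^x,\varphi^x)\,\mathsf n(dx)$. The Lipschitz dependence of the individual solution on its initial point gives
\begin{equation}\label{ker}
\|\dot\beta^x\|_{L^2}+\Big\|\sup_z\big(|\varphi^x|+|D\varphi^x|\big)\Big\|_{L^2(I_t)}\le C|x| .
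\end{equation}

\emph{Step 3: derivatives of $p$ and $K$.} Fix $\xi\in\R^n$. Apply Lemma~\ref{abs}(ii) to the individual problem from $\xi$, using \eqref{dl}. It shows that $(Z^{\ep,\xi},\pi^{\ep,\xi})$ has a derivative $(\dot Z^\xi,\dot\pi^\xi)$ at $\ep=0$, which is a bounded linear function of $(\varphi(Z^\xi),\dot\beta)$. In particular, $p(t,\xi,m^\ep)$ has the derivative $\dot P_t^\xi$. As in \eqref{diff},
\[
K(t,\xi,m^\ep)-K(t,\xi,m)=\E\int_{I_t}\big(D^2\ell^\ep(Z^{\ep,\xi})-D^2\ell(Z^\xi)\big)[\nabla Z^{\ep,\xi},\nabla Z^\xi]\,ds .
\]
After division by $\ep$, the difference of the Hessians converges in $L^2$. The processes $\nabla Z^{\ep,\xi}$ converge in $L^2$ and, by Theorem~\ref{lip}, are bounded in $L^6$. So they converge in $L^4$, and
\begin{equation}\label{dK}
\frac d{d\ep}\Big|_{\ep=0+}K(t,\xi,m^\ep)=\E\int_{I_t}\big(D\varphi(Z^\xi)+D^3\ell(Z^\xi)\dot Z^\xi\big)[\nabla Z^\xi,\nabla Z^\xi]\,ds .
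\end{equation}

Substituting $(\dot\beta^x,\varphi^x)$ in $\dot P^\xi_t$ and in \eqref{dK} gives $\dn p(t,\xi,m)(x)$ and $\dn K(t,\xi,m)(x)$. They satisfy \eqref{bd}, by \eqref{ker} and Theorem~\ref{lip}.

Finally, each of $\dot Z$ and $\dot Z^\xi$ solves a linear system of the form \eqref{FB}. Its coefficients are bounded and continuous in measure with respect to $(t,\xi,m,x)$, and its sources, extended by zero before $t$, are continuous in $L^2$. By Lemma~\ref{abs}(i), these processes and their adjoints are continuous in $L^2$. Since $\nabla Z^\xi$ is continuous in $L^4$, both $\dn p$ and $\dn K$ are jointly continuous. \qed

\subsection{Proof of Theorem~\ref{counter}}

We first build a problem without mean field terms. The notation is local to this proof.

\emph{Step 1: dynamics.} The state is $x=(q,a,k,y)\in\mathbb C\times\R^3$. Put $W=w_2-w_1$. Choose smooth $c_1,c_2$, supported in $(0,1)$ and $(1,2)$ respectively, with $\int c_1^2=\int c_2^2=1$. Let $\iota$ be smooth with values in $[0,1]$, equal to $0$ on $[-1,0]$ and to $1$ on $[1,2]$. Put $c_0(s)=\sqrt{3/2}\,|s|^{1/4}1_{s<0}$. The dynamics are
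\begin{gather*}
dq=c_1q\,dw_3+ic_2q\,dW-c_2^2q\,ds,\\
da=\iota v_1\,ds,\qquad dk=\iota v_2\,dW,\qquad dy=\iota v_3\,dw_1+c_0\,dw_3 .
\end{gather*}
Let $x_0=(1,0,0,0)$, and let $\mathbf e$ be the unit vector of the $y$-axis. Starting from $x_0$ at time $0$, we have $q_s=\rho\exp(i\int_1^sc_2\,dW)$ for $s\ge1$. Here $\rho$ depends only on $w_3$, and $\log\rho\sim N(-\frac12,1)$.

\emph{Step 2: costs.} Fix $A>0$ with $A^2>\pi^2/\alpha$. Choose the following functions in $C_c^\infty(\R)$.
\begin{itemize}
\item $B$ satisfies $B(r)=r$ for $|r|\le A+1$. The function $\psi\ge|B''|$ vanishes on $[-A,A]$.
\item $\chi$ is even, nonincreasing on $[0,\infty)$, equal to $1$ on $[-1,1]$, and supported in $(-2,2)$.
\item $\eta_1,\eta_2$ take values in $[0,1]$ and are supported in $(\frac12,4)$. Moreover $\eta_1=1$ on $[1,2]$, and $\eta_2=1$ on the support of $\eta_1$.
\item $F\ge0$ satisfies $F(r)=3e^{r+\Lambda}-2$ for $|r|\le\Lambda:=2\sup|B|+2$.
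\item $\phi$ is even, $0\le\phi(y)\le y^2$ with $\phi(y)=y^2$ near $0$, and $\phi''\ge-1/\sup F$. One can take $\phi(y)=y^2\varpi(\log|y|)$, with $\varpi$ decreasing slowly from $1$ to $0$.
\end{itemize}
Let $\vartheta\in(-\pi,\pi]$ be the argument of $q$. For large $\omega$, define the smooth functions
\begin{align*}
\tau_1&=\omega^{-3}c_2(s)^2\,\eta_1(|q|)\,\psi(\omega\vartheta),\qquad
\tau_2=\omega^{-11}c_2(s)\,\eta_1(|q|)\,\chi(\omega^5a)\,B'(\omega\vartheta),\\
\Gamma_\omega&=\Xi\,\big(\tfrac12|\tau|^2-\tau\cdot v'\big),\qquad\text{where }\ \Xi=\chi(a)\chi(k)\chi(y)\chi(v_1)\chi(v_2),\quad v'=(v_1,v_2),\\
\Gamma^T_\omega&=\tfrac12\,\eta_2(|q|)\,\chi(a)\,F(\omega^{12}k)\,\omega^{-26}\phi(\omega^{13}y).
\end{align*}
Both $\Gamma_\omega$ and $\Gamma_\omega^T$ vanish unless $\frac12<|q|<4$ and $|a|,|k|,|y|\le2$. Their second derivatives in $z$ are $O(1/\omega)$, except for $\partial_y^2\Gamma^T_\omega\in[-\frac12,C]$. Their derivatives of order $i\ge3$ are $O(\omega^{13(i-2)})$. With $R_j=8^j$, $\omega_j=j^2$ and $j_0$ large, put
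\[
g=\tfrac12|v|^2+\sum_{j\ge j_0}R_j^2\,\Gamma_{\omega_j}(s,z/R_j),\qquad
g_T=\tfrac12y^2+\sum_{j\ge j_0}R_j^2\,\Gamma^T_{\omega_j}(x/R_j).
\]
In each sum the supports are disjoint, and $\jp x$ is comparable to $R_j$ on the $j$-th one. So all derivatives of order at least two are bounded, and the third ones are $O(j^{26}/R_j)$ there. The Hessian $D_z^2g$ is Lipschitz in $s$, uniformly in $z$. Let $u$ be the value function for these costs.

To make the costs jointly convex, we add an exact differential; this is a canonical transformation of the kind used in \cite{BM}. With $\varkappa(s)=(s-3)/100$, put
\begin{align*}
\tilde g&=g+|q|^2+\varkappa'(a^2+k^2+y^2)+\varkappa\,(2\iota av_1+2\iota^2v_2^2+\iota^2v_3^2),\\
\tilde g_T&=g_T+|q|^2-\varkappa(2)(a^2+k^2+y^2).
\end{align*}
The quadratic parts are uniformly positive definite, since $\varkappa^2<1/200$. By the Hessian bounds above, $\tilde g$ and $\tilde g_T$ are uniformly convex for $j_0$ large. By It\^o's formula, the added expected cost does not depend on the control. It is a quadratic polynomial in $x$ with coefficients that are $C^1$ in $t$. So the new value function $\tilde u$ differs from $u$ by this polynomial, and Lemma~\ref{indiv} applies to both problems.

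\emph{Step 3: the optimal pair from $(0,x_0)$.} Completing the square in $\Gamma_\omega$ gives
\begin{equation}\label{sq}
\tfrac12|v'|^2+\Gamma_\omega=\tfrac12\Xi\,|v'-\tau|^2+\tfrac12(1-\Xi)|v'|^2 .
\end{equation}
Hence $g\ge0$, and clearly $g_T\ge0$.

If $\rho/R_j\in(\frac12,4)$ for some $j\ge j_0$, write $R=R_j$, $\omega=\omega_j$ and $\eta_i=\eta_i(\rho/R)$. Otherwise set $\eta_1=\eta_2=0$, and read all terms carrying these factors as zero. Use the control $v'=R\,\tau(s,X_s/R)$, $v_3=0$, which vanishes before time $1$. Then $\hat a=\omega^5a/R$ and $\hat k=\omega^{12}k/R$ satisfy
\[
d\hat a=\omega^2c_2^2\,\eta_1\,\psi(\omega\vartheta)\,ds,\qquad
d\hat k=\theta_s\,dW,\quad \theta_s:=\omega c_2\,\eta_1\,\chi(\hat a)\,B'(\omega\vartheta).
\]
By It\^o's formula,
\[
\hat k_s=\eta_1\int_1^s\chi(\hat a)\,d\big(B(\omega\vartheta)\big)-\int_1^s\chi(\hat a)\,\eta_1\omega^2c_2^2B''(\omega\vartheta)\,dr .
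\]
The process $\chi(\hat a)$ is nonincreasing, so integration by parts bounds the first term by $2\sup|B|$. The second is bounded by $\int\chi(\hat a)\,d\hat a\le2$. Therefore $|\hat k|\le\Lambda$.

It follows that $|a|,|k|,|v'|\le C\omega^{-3}R$, so $\Xi=1$ near this trajectory. Its cost is zero by \eqref{sq}. Hence it is optimal, $u(0,x_0)=0$ and $Du(0,x_0)=0$.

\emph{Step 4: the Jacobian flow.} Put $f=\eta_2F(\hat k_2)$. Near the optimal trajectory, the running cost is $\frac12v_3^2+\frac12|v'-R\tau|^2$, and $\tau$ does not depend on $y$. The terminal Hessian along it is $(1+f)\,dy^2$. By Lemma~\ref{indiv}(i),
\[
K_0:=\partial_y^2u(0,x_0)=\min_{v_3}\E\Big[\int_0^2v_3^2\,ds+(1+f)y_2^2\Big],\qquad y_s=1+\int_0^s\iota v_3\,dw_1 .
\]
This functional is at least $\E[(2+f)y_2^2]-1$, with equality if $v_3=0$ on $[0,1]$.

We claim that the minimizer is $y=J$, where $J$ and $J'$ are the stochastic exponentials of $\int\theta\,dw_1$ and $\int\theta\,dw_2$. Note that $J'/J=e^{\hat k}$. If $\eta_2=1$, then $2+f=3e^\Lambda J'_2/J_2$. If $\eta_2<1$, then $\theta=0$ and $J=J'=1$. In either case
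\[
(2+f)J_2=c(\rho)J_2'
\]
for a bounded function $c$. Conditionally on $w_3$, the integrand $\theta$ is bounded, and $J'$ is orthogonal to all square integrable $w_1$-integrals. Therefore $\E[(2+f)J_2^2]=\E c(\rho)<\infty$, and $(2+f)J_2$ is orthogonal to every admissible change of $y_2$. This proves the claim.

\emph{Step 5: an upper bound.} Define
\[
r(\ep)=u(0,x_0+\ep\mathbf e)-\tfrac12K_0\ep^2,\qquad
\mathcal T(\ep)=\sum_{j\ge j_0}\E\big[J_2^2;\ \ep J_2>R_j/2,\ R_j\le\rho\le2R_j\big].
\]
The function $r$ is even and $C^2$, with $r''$ bounded and $r(0)=r'(0)=r''(0)=0$. The function $\mathcal T$ is nondecreasing. We show that
\begin{equation}\label{up}
r(\ep)\le-\tfrac14\ep^2\,\mathcal T(|\ep|).
\end{equation}
Let $\ep>0$. From $x_0+\ep\mathbf e$, use the process $v'$ of Step 3, and choose $v_3$ so that $y=M:=\ep J$. The cost differs from $\frac12K_0\ep^2$ in two ways.

First, the terminal cost is lowered by $\frac12f\,(M_2^2-L^2\phi(M_2/L))\ge0$, where $L=R\omega^{-13}$. When $\eta_1>0$ we have $f\ge1$, and $\phi$ has compact support. So this gain is then at least $\frac12M_2^21_{M_2>R/2}$, for $j_0$ large.

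Second, by \eqref{sq} the running cost is raised by at most $C\omega^{-6}R^2\,1_{\eta_1>0}\,1_{\sup M>R}$. Doob's inequality for $(M-R/2)^+$ gives
\[
R^2\,\mathbb P(\sup M>R\mid\rho)\le2R\,\E[(M_2-R/2)^+\mid\rho]\le4\,\E[M_2^21_{M_2>R/2}\mid\rho].
\]
For $j_0$ large, the expected loss is thus at most half of the above lower bound for the gain. This proves \eqref{up}.

\emph{Step 6: the tail of $J$.} Fix $j$, write $\omega=\omega_j$, and suppose that $R_j\le\rho\le2R_j$. The process $\omega\int_1^sc_2\,dW$ is a Brownian motion run for the total time $2\omega^2$. The event $E$ that it stays in $[-A,A]$ has probability at least $\exp(-\pi^2\omega^2/(4A^2))$, as one sees from the first Dirichlet eigenfunction.

On $E$ we have $\hat a=0$ and $\theta=\omega c_2$. Hence, on $E$,
\[
J_2\ge\exp\big(\Sigma-\tfrac12\omega^2-\tfrac12A\big),\qquad \Sigma:=\frac\omega2\int c_2\,d(w_1+w_2)\sim N(0,\tfrac12\omega^2).
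\]
The variable $\Sigma$ is independent of $(W,\rho)$, and $\E[e^{2\Sigma-\omega^2};\Sigma\ge\omega^2]=\frac12$. Put $\ep_j=R_je^{(A-\omega^2)/2}$, so that $\ep_jJ_2\ge R_j$ on $E\cap\{\Sigma\ge\omega^2\}$. Since $\mathbb P(R_j\le\rho\le2R_j)\ge e^{-Cj^2}$ and $\log\ep_j\sim-j^4/2$, we obtain
\begin{equation}\label{tail}
\mathcal T(\ep_j)\ge\tfrac12\exp\Big(-A-\frac{\pi^2j^4}{4A^2}-Cj^2\Big)\ge\ep_j^{\alpha/2}\qquad\text{for large }j .
\end{equation}
By \eqref{up} and \eqref{tail}, $r''(\ep)$ is not $O(\ep^\alpha)$ as $\ep\downarrow0$.

\emph{Step 7: the mean field problem.} Keep the dynamics, and use the costs $\tilde g(x+\bar y\mathbf e,v,s)$ and $\tilde g_T(x+\bar y\mathbf e)$, where $\bar y=\int y\,dm$. By Step 2 they have the properties stated in the theorem. Note that $\dn g$ is linear in $\xi$.

Since $y$ is a martingale under every control, $\bar y$ is constant in time. Therefore $V(t,m)=\int\tilde u(t,x+\bar y\mathbf e)\,dm(x)$, and every version of $\dn V$ has the form
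\begin{equation}\label{U}
U(t,x,m)=\tilde u(t,x+\bar y\mathbf e)+y\int\partial_y\tilde u(t,\xi+\bar y\mathbf e)\,dm(\xi)+c(t,m).
\end{equation}
For $m^\ep=(1-\ep)\delta_{x_0}+\ep\delta_{x_0+\mathbf e}$, the $yy$-entry of $K(0,x_0,m^\ep)-K(0,x_0,m^0)$ is $r''(\ep)$. This proves (i).

For (ii), observe that on $[-1,0]$ the controls have no effect and only $y$ moves. Let $P_b$ denote convolution with the centered Gaussian of variance $b$. For $t\le0$ and $b=\int_t^0c_0^2\,ds=|t|^{3/2}$,
\[
u(t,x_0+y\mathbf e)=\tfrac12K_0(y^2+b)+P_br(y).
\]
In particular, $|\tilde u(t,x_0+y\mathbf e)-\tilde u(0,x_0+y\mathbf e)|\le C|t|$ for bounded $y$.

Suppose that $\partial_tU$ is continuous. Then $U(t,x_0+\mathbf e,m)-U(t,x_0,m)$ is Lipschitz in $t$, uniformly over $m=\delta_{x_0+y\mathbf e/2}$ with $|y|\le1$. By \eqref{U}, the function $D_b=P_br-r$ then satisfies
\[
|D_b'(y)|\le C|t|=Cb^{2/3}\qquad\text{for }|y|\le1 .
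\]
Also $|D_b'|\le C\sqrt b$ on all of $\R$, because $r''$ is bounded. With $\Psi(b)=P_br(0)$, these two bounds give
\[
|\Psi(2b)-2\Psi(b)|=|P_bD_b(0)-D_b(0)|\le Cb^{7/6}.
\]
Since $r''(0)=0$, we have $\Psi(b)/b\to0$. Summing over dyadic scales yields $|\Psi(b)|\le Cb^{7/6}$.

On the other hand, \eqref{up} and the monotonicity of $\mathcal T$ give $\Psi(\ep^2)\le-c\,\ep^2\,\mathcal T(\ep)$ for some $c>0$. Hence $\mathcal T(\ep)\le C\ep^{1/3}$. This contradicts \eqref{tail}, because $\alpha/2\le1/4$, and proves (ii).

By the first part of Theorem~\ref{master}, any classical solution of \eqref{M} would be a version of $\dn V$. So none exists. \qed

\begin{thebibliography}{99}\small

\bibitem{BM} M. Bansil and A. R. M\'esz\'aros, Hidden monotonicity and canonical transformations for mean field games and master equations, arXiv:2403.05426.

\bibitem{BMM} M. Bansil, A. R. M\'esz\'aros and C. Mou, Global well-posedness of displacement monotone degenerate mean field games master equations, arXiv:2308.16167.

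\bibitem{BFY} A. Bensoussan, J. Frehse and S. C. P. Yam, \emph{Mean Field Games and Mean Field Type Control Theory}, Springer, 2013.

\bibitem{BHTY} A. Bensoussan, Z. Huang, S. Tang and S. C. P. Yam, Degenerate mean field type control with linear and unbounded diffusion, and their associated equations, arXiv:2311.09138.

\bibitem{MFG} A. Bensoussan, Z. Huang, S. Tang and S. C. P. Yam, A class of degenerate mean field games, associated FBSDEs and master equations, arXiv:2410.12404.

\bibitem{Jump} A. Bensoussan, Z. Huang, S. Tang and S. C. P. Yam, Mean field type control problems driven by jump-diffusions, arXiv:2509.25614.

\bibitem{CDLL} P. Cardaliaguet, F. Delarue, J.-M. Lasry and P.-L. Lions, \emph{The Master Equation and the Convergence Problem in Mean Field Games}, Princeton University Press, 2019.

\bibitem{CD} R. Carmona and F. Delarue, \emph{Probabilistic Theory of Mean Field Games with Applications}, Springer, 2018.

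\bibitem{DMSSS} F. Delbaen, P. Monat, W. Schachermayer, M. Schweizer and C. Stricker, Weighted norm inequalities and hedging in incomplete markets, \emph{Finance Stoch.} 1 (1997).

\bibitem{DS} F. Delbaen and W. Schachermayer, A simple counterexample to several problems in the theory of asset pricing, \emph{Math. Finance} 8 (1998).

\bibitem{GMMZ} W. Gangbo, A. R. M\'esz\'aros, C. Mou and J. Zhang, Mean field games master equations with nonseparable Hamiltonians and displacement monotonicity, \emph{Ann. Probab.} 50 (2022).

\bibitem{Gar} A. M. Garsia, \emph{Martingale Inequalities: Seminar Notes on Recent Progress}, Benjamin, 1973.

\bibitem{GR} F. Gozzi and F. Russo, Weak Dirichlet processes with a stochastic control perspective, \emph{Stochastic Process. Appl.} 116 (2006).

\bibitem{HHJ} M. Hairer, M. Hutzenthaler and A. Jentzen, Loss of regularity for Kolmogorov equations, \emph{Ann. Probab.} 43 (2015).

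\bibitem{Huang} Z. Huang, Optimal control of mean-field FBSDEs and classical solutions of the related generalized HJB equations, arXiv:2610.18015.

\bibitem{JM} J. Jackson and A. R. M\'esz\'aros, Unconditional well-posedness of the master equation for monotone mean field games of controls, arXiv:2601.22845.

\bibitem{LY} J. Li and Z. Yu, Classical solution to second-order Hamilton-Jacobi-Bellman equation and optimal feedback control for linear-convex problem, arXiv:2512.16291.

\bibitem{MZZ} C. Mou, J. Zhang and J. Zhou, Second-order monotonicity conditions and mean field games with volatility control, arXiv:2503.10097.

\bibitem{PW} H. Pham and X. Wei, Bellman equation and viscosity solutions for mean-field stochastic control problem, \emph{ESAIM Control Optim. Calc. Var.} 24 (2018).

\bibitem{Sch} W. Schachermayer, A counterexample to several problems in the theory of asset pricing, \emph{Math. Finance} 3 (1993).

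\end{thebibliography}

\end{document}
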